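\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\coh}{\opname{coh}}
\newcommand{\per}{\opname{per}}
\newcommand{\add}{\opname{add}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\Gct}{\mathcal{G}_{ct}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\QA}{\tilde{Q}_A}
\newcommand{\cpa}[1]{K\langle\langle #1\rangle\rangle}

\begin{document}

\title{On recognizing cluster categories of weighted projective lines}
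\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mc_\X$ be the cluster category of a weighted projective line $\X$, and let $(Q,W)$ be a Jacobi-finite non-degenerate quiver with potential. Fu and Geng showed that $\mc_{(Q,W)}$ and $\mc_\X$ are equivalent as soon as they have a $2$-CY tilted algebra in common, provided that $\X$ is tubular or has at most three weights. We give a short proof which makes no use of the weights, and so applies to every $\X$. It rests on an elementary fact: Keller's potential for a tilting sheaf is determined, up to right equivalence, by its Jacobian algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The categorical models of cluster algebras \cite{FZ} are $\Hom$-finite $2$-Calabi-Yau ($2$-CY) triangulated categories with cluster-tilting objects. Three families of them appear in this note:
\begin{itemize}
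\item the categories $\mc_Q$ attached to acyclic quivers by Buan-Marsh-Reineke-Reiten-Todorov \cite{BMRRT};
\item the categories $\mc_\X$ attached to weighted projective lines, whose structure was described by Barot-Kussin-Lenzing \cite{BKL};
\item Amiot's categories $\mc_{(Q,W)}$ attached to Jacobi-finite quivers with potentials \cite{A}.
\end{itemize}
By a theorem of Keller \cite{K11}, the third family contains the other two.

One would like to recover such a category from a single \emph{$2$-CY tilted algebra}, that is, from the endomorphism algebra of one cluster-tilting object. Keller-Reiten \cite{KR} achieved this for algebraic $2$-CY categories when the algebra is the path algebra of an acyclic quiver. Fu-Geng \cite[Thm 1.1]{FG2} proved the following statement for $\X$ with at most three weights and for $\X$ of tubular type. Our aim is a simpler proof, which also removes the restriction on $\X$.

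\begin{theorem}[Theorem \ref{t:main}]\label{t:intro-1}
Let $\X$ be any weighted projective line and $(Q,W)$ a Jacobi-finite non-degenerate quiver with potential. If some $2$-CY tilted algebra of $\mc_{(Q,W)}$ is isomorphic to a $2$-CY tilted algebra of $\mc_\X$, then there is a triangle equivalence $\mc_{(Q,W)}\cong\mc_\X$.
\end{theorem}

The proof in \cite{FG2} has two parts. First, the connectedness of the cluster-tilting graph \cite{FG1}, together with \cite{AIR,KY}, allows one to assume that the given algebra is the Jacobian algebra of $(Q,W)$. We keep this reduction, which takes a few lines.

Second, the potential has to be identified, and this is where the work of \cite{FG2} lies. Fu and Geng prove that Keller's potentials are non-degenerate, and then list the non-degenerate potentials on the quivers concerned. For at most three weights they obtain uniqueness by mutating to the squid quiver and comparing with an acyclic quiver. For type $(2,2,2,2)$ they use the classification in \cite[Prop 9.15]{GLaS}, and they follow the parameter through mutations with the help of \cite{GG,BIRS}. We replace the whole second part by the next result, in which $(\QA,W_A)$ is Keller's quiver with potential (Section \ref{ss:keller}).

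\begin{theorem}[Lemma \ref{l:vanishing}+Theorem \ref{t:unique}]\label{t:intro-2}
Let $A$ be the endomorphism algebra of a basic tilting sheaf on $\X$. Up to right equivalence and renaming of vertices, $(\QA,W_A)$ is the only reduced quiver with potential whose Jacobian algebra is isomorphic to $J(\QA,W_A)$.
\end{theorem}

The idea is to grade potentials by the number of arrows that come from relations of $A$. The part of degree one is determined by $A$, which is a quotient of the Jacobian algebra. The parts of higher degree can be removed because $\coh\X$ is hereditary. The argument uses no mutation and no classification, and it is valid in every characteristic.

Theorem \ref{t:intro-2} is close in spirit to the noncommutative Mather-Yau theorem of Hua-Zhou \cite{HZ1}: over $\mathbb{C}$, a Jacobi-finite reduced potential is determined by its Jacobian algebra together with its class in the zeroth Hochschild homology. Pan \cite{P} applies that theorem to compare dg models of algebras already known to be cluster equivalent. We do not use these results, but two ingredients of our proof are familiar. Step 2 makes explicit the fact that Keller's construction does not depend on the choice of relations (cf. \cite[Section 2.2]{HI}). Step 3 is the method of successive substitutions of Derksen-Weyman-Zelevinsky \cite[Section 4]{DWZ}, which also underlies the determinacy results of \cite[Section 8]{GLaS} and \cite{HZ2}.

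Section \ref{s:prelim} states the general results that we quote. Section \ref{s:wpl} recalls what is needed about $\mc_\X$ and shows that $J(\QA,W_A)$ lives in degrees $0$ and $1$. Section \ref{s:main} contains the proofs of the two theorems.

We work over an algebraically closed field $K$ of arbitrary characteristic and write $\D=\Hom_K(-,K)$. Quivers are finite, and paths are composed from right to left. The source and target of an arrow, or of a combination of parallel paths, are denoted by $s(-)$ and $t(-)$. The idempotent of a vertex $i$ is $e_i$.

\section{Preliminaries}\label{s:prelim}

\subsection{Cluster-tilting graphs}
Let $\mc$ be a $\Hom$-finite Krull-Schmidt $2$-CY triangulated category. An object $T$ is \emph{cluster-tilting} when
\[\add T=\{X\in\mc \mid \Hom_\mc(T,X[1])=0\}.\]
Two basic cluster-tilting objects are \emph{neighbours} if they differ in exactly one indecomposable summand. Each summand can be exchanged in exactly one way \cite{IY}. This relation defines the \emph{cluster-tilting graph} $\Gct(\mc)$ on the isomorphism classes of basic cluster-tilting objects.

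\begin{lemma}[{\cite[Thm 4.1]{AIR}}]\label{l:air}
For a cluster-tilting object $T$ of $\mc$, there is a bijection, compatible with direct summands, between the basic cluster-tilting objects of $\mc$ and the basic support $\tau$-tilting pairs over $\End_\mc(T)$. Hence the graph $\Gct(\mc)$ depends only on the algebra $\End_\mc(T)$.
\end{lemma}

\subsection{Quivers with potentials}
Our terminology is that of \cite{DWZ}. We write $\cpa{Q}$ for the complete path algebra of $Q$ and $\fm$ for its arrow ideal. Homomorphisms between complete path algebras are understood to be continuous and to fix the vertices.

A \emph{potential} $W$ is a possibly infinite linear combination of nontrivial cycles. We write $W\sim W'$ if $W-W'$ lies in the closed span of the differences between a cycle and its rotations. A \emph{right equivalence} from $(Q,W)$ to $(Q',W')$ is an isomorphism $\varphi:\cpa{Q}\to\cpa{Q'}$ with $\varphi(W)\sim W'$.

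The cyclic derivative along an arrow $\alpha$ sends a cycle $c$ to $\partial_\alpha c=\sum_{c=u\alpha v}vu$. The closed ideal generated by all $\partial_\alpha W$ is denoted by $J(W)$, and $J(Q,W)=\cpa{Q}/J(W)$ is the \emph{Jacobian algebra}. The pair $(Q,W)$ is \emph{Jacobi-finite} if $\dim J(Q,W)<\infty$, and \emph{reduced} if $W\in\fm^3$.

\begin{lemma}[{\cite[Prop 2.4, Prop 3.7]{DWZ}}]\label{l:dwz}
Assigning to each arrow of $Q$ a parallel element of $\fm\subset\cpa{Q'}$ defines a homomorphism $\varphi:\cpa{Q}\to\cpa{Q'}$. It is an isomorphism if and only if it induces a bijection on $\fm/\fm^2$, and in that case $\varphi(J(W))=J(\varphi(W))$ for every potential $W$.
\end{lemma}

If $Q$ has neither loops nor $2$-cycles, then $(Q,W)$ has a mutation $\mu_i(Q,W)$ at each vertex $i$. One calls $(Q,W)$ \emph{non-degenerate} if it has neither loops nor $2$-cycles and none appear under iterated mutation. In particular, a non-degenerate quiver with potential is reduced, and its mutations are non-degenerate.

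\subsection{Generalized cluster category $\mc_{(Q,W)}$}
Let $\Gamma=\Gamma(Q,W)$ be the complete Ginzburg dg algebra \cite[Section 2.6]{KY}. The category $\mc_{(Q,W)}$ is the quotient of $\per\Gamma$ by the dg modules with finite-dimensional total homology.

\begin{lemma}\label{l:aky}
Let $(Q,W)$ be Jacobi-finite.
\begin{enumerate}
\item The category $\mc_{(Q,W)}$ is $\Hom$-finite, Krull-Schmidt and $2$-CY, and $\Gamma(Q,W)$ is a cluster-tilting object with endomorphism algebra $J(Q,W)$ \textup{(\cite[Thm 3.5]{A}, \cite[Thm A.21]{KY})}.
\item A right equivalence from $(Q,W)$ to $(Q',W')$ induces a triangle equivalence $\mc_{(Q,W)}\cong\mc_{(Q',W')}$ \textup{(\cite[Lem 2.9]{KY})}.
\item Suppose that $Q$ has neither loops nor $2$-cycles, and let $i$ be a vertex. Then $\mu_i(Q,W)$ is Jacobi-finite \textup{(\cite[Cor 6.6]{DWZ})}. There is a triangle equivalence $\mc_{\mu_i(Q,W)}\to\mc_{(Q,W)}$ taking $\Gamma(\mu_i(Q,W))$ to the neighbour of $\Gamma(Q,W)$ in which the $i$-th summand is exchanged \textup{(\cite[Thm 3.2]{KY})}.
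\end{enumerate}
\end{lemma}

\subsection{Keller's quiver with potential and its grading}\label{ss:keller}
Let $A=KQ_A/I$, where $Q_A$ is acyclic and $I$ is admissible, and let $\fn$ be the arrow ideal of $KQ_A$. Choose relations $r_1,\dots,r_m\in I$, each a combination of parallel paths, whose classes form a basis of $I/(\fn I+I\fn)$. They generate $I$. Adding to $Q_A$ one arrow $\rho_i:t(r_i)\to s(r_i)$ for each $i$ gives the quiver $\QA$, which carries the reduced potential
\[W_A=\sum_{i=1}^m r_i\rho_i .\]

Give the arrows of $Q_A$ degree $0$ and the arrows $\rho_i$ degree $1$. Let $R_n$ be the span of the paths of degree $n$. As $Q_A$ is acyclic, every nontrivial cycle has positive degree and every $R_n$ is finite-dimensional. Therefore
\[R:=\cpa{\QA}=\prod_{n\geq0}R_n,\]
and the ideals $R_{\geq n}=\prod_{d\geq n}R_d$ define the $\fm$-adic topology.

The derivative $\partial_\alpha W_A$ is homogeneous of degree $1-\deg\alpha$. Hence $J(\QA,W_A)=\prod_{n\geq0}J_n$, where $J_n$ is the quotient of $R_n$ by the span of the elements $x(\partial_\alpha W_A)y$ of degree $n$, with $x,y$ paths. Since $\partial_{\rho_i}W_A=r_i$, we have $J_0=A$.

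When $A$ has global dimension at most $2$, let $\mc_A$ be the triangulated hull of the orbit category $\md^b(A)/\nu[-2]$, where $\nu$ is the Serre functor \cite{K05,A}.

\begin{lemma}[{\cite[Thm 6.12]{K11}}]\label{l:keller}
If $A$ has global dimension at most $2$ and $\End_{\mc_A}(A)$ is finite-dimensional, then $\mc_A\cong\mc_{(\QA,W_A)}$ and $\End_{\mc_A}(A)\cong J(\QA,W_A)$.\footnote{Keller uses the uncompleted Ginzburg algebra, which makes no difference here. The grading above extends to that algebra, with finite-dimensional components, and the completion is their product. Each homology group is finite-dimensional \cite[Section 2]{A}, so the completion map is a quasi-isomorphism.}
\end{lemma}

\section{Cluster categories of weighted projective lines}\label{s:wpl}

\subsection{Cluster category $\mc_\X$}
Let $\X$ be a weighted projective line \cite{GL}. The category $\coh\X$ is hereditary, and $\md^b(\coh\X)$ has Serre functor $\tau[1]$ for an autoequivalence $\tau$ of $\coh\X$. The orbit category
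\[\mc_\X=\md^b(\coh\X)/\tau^{-1}[1]\]
is triangulated and $2$-CY \cite{K05}. We need the following facts.

\begin{lemma}\label{l:facts}
\begin{enumerate}
\item Every cluster-tilting object of $\mc_\X$ is the image of a tilting sheaf \textup{(\cite[Prop 3.4]{BMRRT}, \cite{BKL})}.
\item For a basic tilting sheaf $M$, the algebra $A=\End_{\coh\X}(M)$ has an acyclic quiver and global dimension at most $2$. There is a derived equivalence $\md^b(A)\cong\md^b(\coh\X)$ sending $A$ to $M$ \textup{(\cite{GL}, \cite[Chapters II, III]{HRS})}.
\item The graph $\Gct(\mc_\X)$ is connected \textup{(\cite[Thm 1.2]{FG1})}.
\end{enumerate}
\end{lemma}

\subsection{The grading on a $2$-CY tilted algebra of $\mc_\X$}
Fix $M$ and $A$ as in Lemma \ref{l:facts}(2). The derived equivalence identifies $\mc_A$ with $\mc_\X$, so Lemma \ref{l:keller} yields
\begin{equation}\label{e:model}
\mc_\X\cong\mc_{(\QA,W_A)},\qquad \End_{\mc_\X}(M)\cong J(\QA,W_A).
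\end{equation}

\begin{lemma}\label{l:vanishing}
For this algebra $A$, we have $J_n=0$ for all $n\geq2$.
\end{lemma}

\begin{proof}
We count dimensions. Since $\coh\X$ is hereditary,
\[\End_{\mc_\X}(M)=\bigoplus_{n}\Ext^n(M,\tau^{-n}M)=A\oplus\Ext^1(M,\tau^{-1}M).\]
By \eqref{e:model} and $J_0=A$, it is enough to show that $J_1\cong\Ext^1(M,\tau^{-1}M)$.

The minimal projective bimodule resolution of $A$ has length at most $2$. Its differential from degree $2$ to degree $1$ is
\[\bigoplus_{i=1}^m Ae_{t(r_i)}\otimes e_{s(r_i)}A\longrightarrow\bigoplus_{a\in (Q_A)_1}Ae_{t(a)}\otimes e_{s(a)}A,\]
which sends the $i$-th generator to the sum of the terms $u\otimes v$ over all occurrences $uav$ of an arrow in $r_i$, with their coefficients \cite{BK}. Apply $\Hom_{A^e}(-,A^e)$. The resulting map has target $\bigoplus_iA\rho_iA$, and it sends the generator indexed by $a$ to $\partial_aW_A$. Its cokernel is therefore $J_1$. Thus
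\[J_1\cong\Ext^2_{A^e}(A,A^e)\cong\Ext^2_A(\D A,A)\cong\Hom(\tau M[1],M[2])\cong\Ext^1(M,\tau^{-1}M).\qedhere\]
\end{proof}

\section{Recognition of $\mc_\X$ among the categories $\mc_{(Q,W)}$}\label{s:main}

\subsection{The Jacobian algebra determines the potential}
We use the notation of Section \ref{ss:keller}.

\begin{theorem}\label{t:unique}
Let $A=KQ_A/I$ with $Q_A$ acyclic and $I$ admissible, and assume that $J_n=0$ for all $n\geq2$. Let $(Q,W)$ be a reduced quiver with potential such that $J(Q,W)\cong J(\QA,W_A)$ as $K$-algebras. Then, after renaming its vertices, $(Q,W)$ is right equivalent to $(\QA,W_A)$.
\end{theorem}

\begin{proof}
\emph{Step 1: we may assume that $Q=\QA$ and $J(W)=J(W_A)$.}
Let $f:J(Q,W)\to J(\QA,W_A)$ be an isomorphism. In a finite-dimensional algebra, any two complete sets of primitive orthogonal idempotents are conjugate up to order. So, after composing $f$ with an inner automorphism and renaming vertices, we may suppose that $f$ fixes the vertices.

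For each arrow $\alpha$ of $Q$, lift $f(\alpha)$ to an element $\varphi(\alpha)\in\fm\subset R$ parallel to $\alpha$. Both Jacobian ideals lie in $\fm^2$, so the homomorphism $\varphi:\cpa{Q}\to R$ is bijective on $\fm/\fm^2$. By Lemma \ref{l:dwz} it is an isomorphism. As it lifts $f$, we get $J(\varphi(W))=\varphi(J(W))=J(W_A)$. Replace $W$ by $\varphi(W)$.

\smallskip
\emph{Step 2: we may assume that $W\in W_A+R_{\geq2}$.}
The potential $W$ has no part of degree $0$. After rotating cycles, we can write
\[W\in\sum_{i=1}^m q_i\rho_i+R_{\geq2},\qquad q_i\in KQ_A\text{ parallel to }r_i.\]
The projection $R\to R_0=KQ_A$ sends $\partial_{\rho_i}W$ to $q_i$, and it kills $\partial_aW$ for every arrow $a$ of $Q_A$. It therefore maps $J(W)$ onto the ideal $(q_1,\dots,q_m)$. In the same way it maps $J(W_A)$ onto $I$. Hence the $q_i$ generate $I$, and we can write
\[r_j=\sum_{i,k}u_{ijk}\,q_i\,v_{ijk},\]
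where $u_{ijk}$ and $v_{ijk}$ are scalar multiples of paths of $Q_A$, from $t(r_i)$ to $t(r_j)$ and from $s(r_j)$ to $s(r_i)$ respectively.

Define an endomorphism $\psi$ of $R$ that fixes the arrows of $Q_A$ and satisfies
\[\psi(\rho_i)=\sum_{j,k}v_{ijk}\,\rho_j\,u_{ijk}.\]
It preserves degrees, and rotating cycles gives
\[\psi\Big(\sum_iq_i\rho_i\Big)=\sum_{i,j,k}q_iv_{ijk}\rho_ju_{ijk}\sim\sum_jr_j\rho_j=W_A.\]

It remains to check that $\psi$ is invertible. The terms in which both $u_{ijk}$ and $v_{ijk}$ have length zero give scalars $c_{ij}$ such that
\[r_j\equiv\sum_ic_{ij}q_i \pmod{\fn I+I\fn},\qquad \psi(\rho_i)\equiv\sum_jc_{ij}\rho_j\pmod{\fm^2}.\]
The $r_j$ are linearly independent modulo $\fn I+I\fn$, so the $m\times m$ matrix $(c_{ij})$ is invertible. By Lemma \ref{l:dwz}, $\psi$ is an automorphism. Replace $W$ by $\psi(W)$, with its cycles suitably rotated.

\smallskip
\emph{Step 3: every potential $W\in W_A+R_{\geq2}$ is right equivalent to $W_A$.}
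Suppose that $W\in W_A+V+R_{\geq n+1}$, where $n\geq2$ and $V\in R_n$ is a combination of cycles. Since $J_n=0$, the element $V$ is a linear combination of terms $x(\partial_\alpha W_A)y$ of degree $n$. Terms whose source and target differ can be discarded. Rotating $y$ to the front of the others gives
\[V\sim\sum_\alpha u_\alpha\,\partial_\alpha W_A,\]
where $u_\alpha$ is parallel to $\alpha$ and homogeneous of degree $\deg\alpha+n-1$.

Define $\varphi_n:R\to R$ by $\varphi_n(\alpha)=\alpha-u_\alpha$ for all arrows $\alpha$. Each replacement of an arrow $\alpha$ by $u_\alpha$ raises the degree by $n-1\geq1$. In the expansion of $\varphi_n(W_A)$, the terms with one replacement add up to $-V$, up to rotation. Those with two or more have degree at least $2n-1\geq n+1$. Moreover, $\varphi_n$ changes $W-W_A\in R_{\geq n}$ only by an element of $R_{\geq n+1}$. Consequently $\varphi_n(W)\in W_A+R_{\geq n+1}$, up to $\sim$.

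Apply this for $n=2,3,\dots$ in turn, and put $\theta_n=\varphi_n\cdots\varphi_2$. Since $\varphi_n-\mathrm{id}$ raises degrees by at least $n-1$, the $\theta_n$ converge to an endomorphism $\theta$ of $R$. The map $\theta-\mathrm{id}$ raises degrees, so $\theta$ is invertible by the geometric series. Finally, $\theta(W)\sim W_A$ holds modulo $R_{\geq n}$ for every $n$, and hence $\theta(W)\sim W_A$.
\end{proof}

\begin{corollary}\label{c:jacobian}
Let $\X$ be a weighted projective line and $(Q,W)$ a reduced quiver with potential. If $J(Q,W)$ is isomorphic to a $2$-CY tilted algebra of $\mc_\X$, then $\mc_{(Q,W)}\cong\mc_\X$.
\end{corollary}

\begin{proof}
The algebra $J(Q,W)$ is basic. By Lemma \ref{l:facts}(1), it is isomorphic to $\End_{\mc_\X}(M)$ for a basic tilting sheaf $M$. Put $A=\End_{\coh\X}(M)$, so that $J(Q,W)\cong J(\QA,W_A)$ by \eqref{e:model}. Lemmas \ref{l:facts}(2) and \ref{l:vanishing} show that Theorem \ref{t:unique} applies. Lemma \ref{l:aky}(2) and \eqref{e:model} now give $\mc_{(Q,W)}\cong\mc_{(\QA,W_A)}\cong\mc_\X$.
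\end{proof}

\subsection{Arbitrary cluster-tilting objects}
What is left is the reduction to the canonical cluster-tilting object, which we carry out as in \cite{FG2}.

\begin{theorem}\label{t:main}
Let $\X$ be a weighted projective line and $(Q,W)$ a Jacobi-finite non-degenerate quiver with potential. Suppose that
\[\End_{\mc_{(Q,W)}}(T)\cong\End_{\mc_\X}(M)\]
for cluster-tilting objects $T\in\mc_{(Q,W)}$ and $M\in\mc_\X$. Then $\mc_{(Q,W)}$ and $\mc_\X$ are triangle equivalent.
\end{theorem}

\begin{proof}
Passing to basic algebras, we may take $T$ and $M$ to be basic. By Lemma \ref{l:air}, the graph $\Gct(\mc_{(Q,W)})$ is isomorphic to $\Gct(\mc_\X)$, which is connected by Lemma \ref{l:facts}(3). Choose a path in it from $\Gamma(Q,W)$ to $T$.

Non-degeneracy allows us to apply Lemma \ref{l:aky}(3) to each edge of this path in turn. We obtain a Jacobi-finite non-degenerate $(Q',W')$ and a triangle equivalence $\mc_{(Q',W')}\to\mc_{(Q,W)}$ that takes $\Gamma(Q',W')$ to $T$. Then $(Q',W')$ is reduced, and $J(Q',W')\cong\End_{\mc_\X}(M)$ by Lemma \ref{l:aky}(1). Corollary \ref{c:jacobian} gives $\mc_{(Q,W)}\cong\mc_{(Q',W')}\cong\mc_\X$.
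\end{proof}

\begin{remark}
Non-degeneracy and connectedness enter only in this last proof, and Corollary \ref{c:jacobian} needs neither. The parameters of $\X$ require no separate treatment, because they are encoded in the ideal $I$, which Step 2 recovers from the Jacobian algebra.

For at most three weights, \cite{FG2} proves two further results: the $2$-CY tilted algebras of $\mc_\X$ are determined by their quivers, and $\mc_\X$ can be constructed from a preprojective algebra. They are not needed for Theorem \ref{t:intro-1}, and we do not reprove them.
\end{remark}

\end{document}
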